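\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Obstructions of every order]{Obstructions of every order to solving the noncommutative Batalin-Vilkovisky equation.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 2$ I construct a finite-dimensional differential graded algebra, Calabi-Yau of dimension three, for which the noncommutative Batalin-Vilkovisky equation can be solved modulo $\hbar^{n}$ but not modulo $\hbar^{n+1}$. Thus the vanishing of the one-loop anomaly, or of any fixed number of obstructions, does not imply that a cyclic $A_\infty$-algebra can be quantized. These algebras are derived endomorphism algebras of perfect complexes on smooth projective schemes. They are not quasi-isomorphic to any finite-dimensional dg algebra with a strictly invariant scalar product.
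\end{abstract}

\maketitle

\section{Introduction.}

I show that solving the noncommutative Batalin-Vilkovisky equation can become impossible at any prescribed order in $\hbar$, and that this happens already for finite-dimensional associative algebras. For every $n\geq2$ I construct a finite-dimensional dg algebra over $\mathbb{Q}$ with two properties. It has a cyclic minimal model which extends to a solution modulo $\hbar^n$. None of its cyclic minimal models extends to a solution modulo $\hbar^{n+1}$. This is theorem \ref{main}.

The equation, introduced by Barannikov in \cite{B06a}, reads
\begin{equation}\label{BV}
\hbar\Delta S+\tfrac12\{S,S\}=0,\qquad S=\sum_{b\geq0}\hbar^bS_b ,
\end{equation}
where $S_b$ is a combination of products of $b+1-2g$ cyclic words, $g\geq0$. The leading term $m=S_0$ is a cyclic $A_\infty$-structure. In \cite{B10} Barannikov produces solutions by summation over ribbon graphs, and suggests that the $A_\infty$-structures of noncommutative algebraic geometry should often be viewed as leading terms of solutions. His input is a finite-dimensional dg algebra with a strictly invariant nondegenerate scalar product or, more generally, a cyclic $A_\infty$-algebra with $\Delta m=0$.

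Each of these hypotheses has a natural weak form. One may ask that the scalar product on a finite-dimensional dg algebra be invariant only up to homotopy, which means a proper Calabi-Yau structure \cite[\S10]{KS}. Or one may ask that the one-loop anomaly $\Delta m$ be a coboundary. Theorem \ref{main} shows that neither is enough, and that no fixed number of further steps in the tower of obstructions is enough.

This tower was set up by Hamilton \cite{H}, see also \cite{GGHZ}. His obstructed examples concern a variant of the equation which allows empty words, and they fail at the first step. For $L_\infty$-algebras, Braun and Lazarev \cite{BL} proved that the first obstruction is the only one in the case of odd doubles. Ulmer \cite{U} studies the existence problem for objects of smooth cyclic categories with a splitting of the Hodge filtration. The closest work to this paper is Efimov's \cite{E}. He disproved a conjecture of Kontsevich by constructing a minimal $A_\infty$-algebra with a nonzero supertrace of $m_3$, which is a one-loop quantity. His invariant vanishes for algebras which embed in a smooth proper category. I know of no earlier cyclic $A_\infty$-algebra for which the first obstruction vanishes and a later one prevents every extension.

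There are two consequences. By a theorem of Orlov \cite{O}, the examples are derived endomorphism algebras of complexes on smooth projective schemes, so that geometric origin alone does not guarantee a solution. Also, the theorem of Lambrechts and Stanley \cite{LS}, which gives strict Poincar\'e duality models of simply connected commutative dg algebras, has no analogue for general finite-dimensional Calabi-Yau dg algebras in characteristic zero.

The construction starts from an associative algebra, glued from truncated polynomial algebras, and deforms it by a tensor $\lambda$ with $n+1$ indices. A weight estimate removes all obstructions below the order $\hbar^n$. The use of truncated polynomial algebras together with such an estimate is borrowed from \cite{E}. At the order $\hbar^n$ the tensor $\lambda$ itself appears in the obstruction. The obstruction also depends, nonlinearly, on the choices made at lower orders. I show that the choices which matter carry at most $n$ indices, so they have too few parameters to cancel a generic $\lambda$.

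In section \ref{sA} I define the cyclic $A_\infty$-algebra and solve (\ref{BV}) modulo $\hbar^n$. In section \ref{sO} I prove that there is no solution modulo $\hbar^{n+1}$. Section \ref{sF} gives the finite-dimensional associative model. In section \ref{sS} I show that a change of the scalar product does not help, and deduce the main theorem.

\emph{Notations}. The field $k$ has characteristic zero. A cyclic $A_\infty$-algebra $A$ is finite-dimensional and $\mathbb{Z}$-graded, with a nondegenerate symmetric scalar product pairing $A^i$ with $A^{3-i}$. The \emph{letters} are the coordinates on $A[1]$; the letter dual to a vector of degree $i$ has degree $1-i$. They come in conjugate pairs $y,y^*$ of total degree $-1$. Let $\mathcal{O}$ be the algebra of noncommutative power series in the letters without constant term. Let $C=\mathcal{O}/[\mathcal{O},\mathcal{O}]$ be the space of cyclic words, written as traces, and let $F$ be its completed symmetric algebra. The operations are sums over the occurrences of conjugate pairs:
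\[
\delta\tr(y\alpha y^*\beta)=\pm\tr\alpha\,\tr\beta+\ldots,\qquad
\{\tr(y\alpha),\tr(y^*\beta)\}=\pm\tr(\alpha\beta)+\ldots
\]
The trace of the empty word is zero, as in \cite{B10}. The operator $\Delta$ is the sum of the derivation $\delta$ and of the second order operator which takes the bracket of two traces. Signs are Koszul signs. When supermatrices of size $(r|r)$ are substituted for the letters, $\Delta$ and $\{\cdot,\cdot\}$ become the usual Batalin-Vilkovisky operations \cite{B06b}. I write $Q=\{m,\cdot\}$; it acts on $\mathcal{O}$, $C$ and $F$.

The terms $S_b$, $b\geq1$, are only required to be even. The parts of the $S_b$ with exactly $b+1$ traces add up to a solution of the \emph{planar equation}
\begin{equation}\label{pl}
\delta S+\tfrac12\{S,S\}=0 .
\end{equation}
So a solution of (\ref{BV}) modulo $\hbar^{n+1}$ gives a solution of (\ref{pl}) modulo products of $n+2$ traces. I call the latter an \emph{$n$-loop planar solution}. These are preserved by the gauge transformations \cite[\S3.1]{H}
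\begin{equation}\label{gauge}
S\mapsto S+\sum_{r\geq0}\frac{\{H,\cdot\}^r}{(r+1)!}\bigl(\delta H+\{H,S\}\bigr),
\end{equation}
where $H$ is odd and either has at least two traces or consists of cyclic words of length at least three.

\section{Cyclic $A_\infty$-algebra associated with a tensor.}\label{sA}

\subsection{The associative algebra.}
Fix $n\geq2$ and put $N=12n$. Let $I$ be the disjoint union of sets $I_0,\ldots,I_n$ with $M$ elements each. The number $M$ is chosen in section \ref{sO}. For $i\in I$ put $R_i=k[x]/(x^N)$, where $\deg x=0$ if $i\in I_0$ and $\deg x=1$ otherwise. Let
\[
B=\bigoplus_{i\in I}R_i\ \oplus\bigoplus_{o\in I_0,\ i\notin I_0}k\,f_{oi},\qquad A=B\oplus B^\vee[-3].
\]
Here $f_{oi}=1_of_{oi}1_i$ has degree $1$ and is annihilated on both sides by the elements $x$. The algebra $A$ is the trivial extension of $B$, with its natural scalar product. Let $m_0\in C$ be its cubic tensor. Then $\{m_0,m_0\}=0$. Also $\Delta m_0=0$, since any two letters of a cubic cyclic word are adjacent.

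Denote the letters dual to $1_i$, $x^p\in R_i$ and $f_{oi}$ by
\[
c_i,\qquad x_{i,p}\quad(1\leq p<N),\qquad \varphi_{oi}.
\]
The remaining letters are their conjugates. I regard all letters as arrows of a quiver with vertex set $I$. The \emph{edge letters} $\varphi_{oi}$, $\varphi^*_{oi}$ go from $o$ to $i$ and back; they are denoted by $u$. All other letters are loops. I put $\xi_i=x_{i,1}$, and drop the index $i$ when it is clear.

The derivation $Q_0=\{m_0,\cdot\}$ sends $c_i$ to $-c_i^2$. It sends any other letter $y$, going from $i$ to $i'$, to $-c_iy\pm yc_{i'}+dy$, where
\begin{gather*}
dx_p=-\sum_q\pm\, x_qx_{p-q},\qquad du=0,\qquad dx_p^*=\sum_{q}\pm[x_q,x^*_{p+q}],\\
dc_i^*=\mu_i:=\sum_p\pm[x_{i,p},x_{i,p}^*]+\sum_{u\text{ starting at }i}\pm\, uu^*.
\end{gather*}
For $i\in I_0$ all $x_{i,p}$ are odd, and the signs under the sum in $dx_p$ are $+$. On traces of closed paths without the letters $c$, the terms containing $c$ cancel, so that $Q_0=d$ there.

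I use three gradings, the weight $\omega$ and the gradings $e$ and $L$:
\[
\begin{array}{c|ccccc}
 & c & x_p & u & x_p^* & c^*\\ \hline
\omega & 0&p&0&-p&0\\
e&0&0&1&2&2\\
L&1&1&0&-1&-1
\end{array}
\]
The weight is the sum $\omega=\omega_0+\ldots+\omega_n$, where $\omega_l$ counts the loops at the vertices from $I_l$. The differential $Q_0$ preserves $\omega_l$ and $e$ and raises $L$ by one. The operations $\Delta$ and $\{\cdot,\cdot\}$ preserve $\omega_l$ and $L$ and lower $e$ by two. The degree of a closed path is
\begin{equation}\label{deg}
\deg=L-(\omega-\omega_0)-e/2 .
\end{equation}

\subsection{Cohomology of corners.}
Let $\Omega_i$ be the free unital algebra on the letters $x_{i,p}$, with the differential $d$. In a path made of letters $x_p$ and $u$, the edge letters separate strings of letters $x_p$, possibly empty. I call these strings the \emph{corners}. An open path with $e$ edge letters has $e+1$ corners, and a cyclic word with $e\geq1$ edge letters has $e$ corners. The differential $d$ acts only on the corners. So the complexes of such paths are sums of tensor products of the $\Omega_i$, or their coinvariants under finite groups.

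\begin{lemma}\label{corner}
Suppose that a tensor product of $r$ complexes $\Omega_i$ has nonzero cohomology in bidegree $(L,\omega)$. Then
\begin{enumerate}
\item[(a)] $L-r\leq 2(\omega-r)/N$;
\item[(b)] if $\omega<N$, then $L=\omega\leq r$.
\end{enumerate}
The projection $\Omega_i\to k[\xi_i]/(\xi_i^2)$ is a quasi-isomorphism in weights less than $N$. The complex of cyclic words in the letters $x_{i,p}$ has cohomology only for $L\leq1+2\omega/N$.
\end{lemma}

\begin{proof}
The complex $\Omega_i$ is dual to the reduced bar complex of $R_i$. The minimal resolution of $k$ over $R_i$ has differentials $x$ and $x^{N-1}$ in turn. Hence $H(\Omega_i)$ has one class in each of the bidegrees $(2q,qN)$ and $(2q+1,qN+1)$, $q\geq0$. Each class satisfies $L-1\leq2(\omega-1)/N$. The classes of weight less than $N$ are $1$ and $\xi_i$. This proves all claims but the last.

The cyclic words of length $L$ and weight $\omega>0$ compute the dual of $HC_{L-1}(R_i)$ in that weight. In positive weights $HC_{L-1}$ embeds in $HH_L$, by Goodwillie's theorem \cite[4.1.13]{L}. Filtering the coefficients by powers of $x$ shows that $HH_L(R_i)$ is a subquotient of $R_i\otimes\mathrm{Tor}^{R_i}_L(k,k)$. So $\omega$ is at least the weight of $\mathrm{Tor}_L$, which gives the bound.
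\end{proof}

\subsection{Solution modulo $\hbar^n$.}
For a tuple $a=(a_0,\ldots,a_n)\in I_0\times\ldots\times I_n$ put
\[
\xi=\xi_{a_0},\qquad z_j=\xi_{a_j},\qquad \sigma_j=\varphi_{a_0a_j}\,z_j\,\varphi_{a_0a_j}^*\qquad(1\leq j\leq n).
\]
Their degrees are $1$, $0$ and $-1$.

\begin{definition}
For a tensor $\lambda=(\lambda_a)\in k^{M^{n+1}}$ put
\[
V=\sum_a\lambda_aV_a,\qquad V_a=\sum_{\pi\in\mathbb{S}_n,\ \pi(1)=1}\tr\bigl(\sigma_{\pi(1)}\xi\,\sigma_{\pi(2)}\xi\cdots\sigma_{\pi(n)}\xi\bigr).
\]
\end{definition}

Clearly $dV=0$. Let $\mathfrak{g}\subset F$ consist of the series in products of traces of closed paths in the letters $x_p$ and $u$. It is closed under $d$, $\Delta$ and the bracket.

\begin{theorem}\label{exist}
There are elements $T_{j,b}\in\mathfrak{g}$, for $j\geq1$ and $0\leq b<n$, such that $T_{1,0}=V$ and
\[
S=m_0+\sum_{j,b}\hbar^bT_{j,b}
\]
solves (\ref{BV}) modulo $\hbar^n$. The element $T_{j,b}$ is homogeneous with
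\begin{equation}\label{type}
(\omega_0,\ldots,\omega_n)=(nj,j,\ldots,j),\qquad e=2nj-2E,\qquad L=2nj-E,
\end{equation}
where $E=j+b-1$.
\end{theorem}

\begin{proof}
The equations to be solved are
\[
dT_{j,b}=-\Delta T_{j,b-1}-\tfrac12\sum_{j'+j''=j,\ b'+b''=b}\{T_{j',b'},T_{j'',b''}\}.
\]
I proceed by induction on $j+b$. The right hand side is $d$-closed, by the Jacobi identity and the lower equations. Its terms have $b+1-2g$ traces, $g\geq0$. It has the gradings (\ref{type}), except that $L=2nj-E+1$. Since $d$ preserves the number of traces, it suffices to show that $\mathfrak{g}$ has no cohomology with these gradings and with at most $b+1$ traces.

Consider a product of traces, $f$ of which contain no edge letters. Since $b<n$, we have $e=2((n-1)j+1-b)>0$. So some trace contains edge letters, and $f\leq b$. There are $e$ corners. By lemma \ref{corner} and the K\"unneth formula, nonzero cohomology requires
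\[
L-e-f\leq2(\omega-e)/N,\qquad\text{that is,}\qquad E+1-f\leq4E/N .
\]
The left side is at least $j$. The right side is at most $j/3$, since $E\leq nj$. So the cohomology vanishes.

The sum over $j$ converges because $e$ grows with $j$. By (\ref{deg}) every $T_{j,b}$ has degree zero.
\end{proof}

I choose such elements, over $\mathbb{Q}$ if $\lambda$ is rational, and put
\[
m=m_0+\sum_{j\geq1}T_{j,0}.
\]
This is a minimal, strictly unital, cyclic $A_\infty$-structure on $A$.

\section{The obstruction at the order $\hbar^n$.}\label{sO}

\subsection{Reduction to closed paths.}
A solution for $A$ may contain words which are not paths in the quiver. The units allow one to remove them.

\begin{lemma}\label{paths}
The inclusion into $(C,Q)$ of the subcomplex spanned by closed paths is a quasi-isomorphism. If $m$ has an $n$-loop planar solution, then it has one made of traces of closed paths.
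\end{lemma}

\begin{proof}
Filter both complexes by the number of letters other than the $c_i$. The filtration is complete. In the associated graded only the terms of $Q_0$ containing $c$ survive.

The words in the $c_i$ alone compute the cyclic cohomology of $k^I$. This is the sum of the cyclic cohomologies of the factors, which is what the closed paths compute. In any other word, consider the string of $c$'s between a letter ending at $i$ and the next letter, starting at $i'$. These strings form the bar complex computing $\mathrm{Ext}_{k^I}(k_i,k_{i'})$. It is acyclic for $i\neq i'$. For $i=i'$ its cohomology is spanned by the empty string, as is the cohomology of the strings of $c_i$. This proves the first claim. The same then holds for symmetric powers.

Let $S^{(h)}$ be the part of a planar solution with $h$ traces, $h\geq2$. Suppose that the lower parts consist of closed paths. By (\ref{pl}) so does $QS^{(h)}$. Hence $S^{(h)}$ is a sum of closed paths and of a term $QH$. The gauge transformation (\ref{gauge}) by $\pm H$ removes this term and does not change the lower parts.
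\end{proof}

In the rest of this section all words are closed paths.

\subsection{The obstruction class.}
Fix a tuple $a$, and write $x_p=x_{a_0,p}$ and $s_j=\tr z_j$. The elements $s_j$ are even. Let $K$ be the span of the monomials
\begin{equation}\label{K}
\tr(w)\prod_{j\notin J}s_j,\qquad J\subset\{1,\ldots,n\},
\end{equation}
where $w$ is a word in the $x_p$ and the $\sigma_j$, $j\in J$, which contains each of these $\sigma_j$ once and has $\omega_0(w)=n$. Different traces of such a monomial pass through disjoint sets of vertices.

Let $K_r$ be the part with $|J|=r$; it has $n+1-r$ traces. Put $K_{<n}=\bigoplus_{r<n}K_r$. The differential $d$ preserves $K_r$. The operator $\delta$ maps $K_r$ to $K_{r-1}$, and acts as the odd derivation $\sigma_j\mapsto\epsilon_js_j$ with some signs $\epsilon_j$. So $K$ is a complex with the differential $D=d+\delta$. Let $\pr$ be the projection onto $K$ along all other monomials.

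\begin{lemma}\label{proj}
$\pr\circ\, Q_0=d\circ\pr$ and $\pr\circ\,\delta=\delta\circ\pr$.
\end{lemma}

\begin{proof}
It suffices to check that a monomial (\ref{K}) occurs only in the images of monomials from $K$.

It contains no $c$ and no $x_p^*$. It contains no two adjacent conjugate edge letters: $z_j$ separates the two letters of $\sigma_j$, and $w\neq\sigma_j$ because $\omega_0(w)>0$. So under $Q_0$ it can arise only by splitting a letter $x_p$ at $a_0$, and then it comes from $K$.

Under $\delta$ it arises by removing a pair $y,y^*$, where $y$ joins vertices of two of its traces. These vertices are different, so $y$ is an edge letter joining $a_0$ and some $a_j$, $j\notin J$. Putting the pair back replaces $s_j$ by an insertion of $\sigma_j$ in $w$. The result lies in $K$.
\end{proof}

\begin{proposition}\label{nonzero}
The cocycle $\delta V_a$ is not a coboundary in $(K_{<n},D)$.
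\end{proposition}

\begin{proof}
For $1\leq r<n$ the complex $(K_r,d)$ is a sum of tensor products of $r$ corners of total weight $n$. It is acyclic by lemma \ref{corner}(b). Hence $K_0\subset K_{<n}$ is a quasi-isomorphism. The cocycle $s_1\cdots s_n\tr x_n$ is not a coboundary in $K_0$, because $\tr x_n$ has length one. I show that $\delta V_a$ is cohomologous to a nonzero multiple of it. The computation is a transgression of the kind used in \cite{Qu}.

Work in the free algebra on the $x_p$ and $\sigma_j$ over $k[s_1,\ldots,s_n][\zeta]/(\zeta^{n+1})$, where $\zeta$ is even. Put
\[
X=\sum_px_p\zeta^p,\qquad\sigma=\sum_j\sigma_j,\qquad s=\sum_j\epsilon_js_j,\qquad Y=\sigma X .
\]
Then $DX=-X^2$ and $D\sigma=s$. So $Y$ is even, $DY=(s+Y)X$, and
\[
\tfrac1rD\tr Y^r=s\tr(Y^{r-1}X)+\tr(Y^rX).
\]
Since $Y^nX=0$, summation gives
\[
D\sum_{r=1}^n\frac{(-1)^{r-1}}{r}s^{n-r}\tr Y^r=s^n\tr X .
\]
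Take the coefficient of $\zeta^n$, and its part of total degree one in each pair $(\sigma_j,s_j)$. The term $r=n$ gives $\pm V_a$. The other terms give an element $W\in K_{<n}$. Therefore
\[
\pm\,\delta V_a+DW=\pm\, n!\,s_1\cdots s_n\tr x_n.\qedhere
\]
\end{proof}

\subsection{Counting the parameters.}

\begin{theorem}\label{obstr}
If $M$ is large enough, there is a nonzero polynomial $\Phi\in\mathbb{Q}[\lambda_a]$ with the following property. If $\Phi(\lambda)\neq0$, then $m$ has no $n$-loop planar solution over any extension of $k$.
\end{theorem}

\begin{proof}
For every tuple $a$, proposition \ref{nonzero} gives a linear functional $\ell_a$ on $K_{<n}$, defined over $\mathbb{Q}$ and independent of $\lambda$, such that
\[
\ell_a(DK_{<n})=0,\qquad\ell_a(\delta V_a)=1 .
\]
Let $m+S'$ be an $n$-loop planar solution, where every term of $S'$ has at least two traces. By lemma \ref{paths} I may assume that it consists of closed paths. Modulo products of $n+2$ traces,
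\begin{equation}\label{eqS}
\delta m+(Q_0+\delta)S'+\{m-m_0,S'\}+\tfrac12\{S',S'\}=0 .
\end{equation}
Apply $\pr$, which takes values in $K_{<n}$ on all these terms. By (\ref{type}) we have $\pr m=\lambda_aV_a$. By lemma \ref{proj} the first two terms of (\ref{eqS}) give $\lambda_a\delta V_a+D\pr S'$.

To treat the other two terms, suppose that a monomial $P$ of the form (\ref{K}) occurs in the bracket of two monomials $P_1$ and $P_2$. The bracket merges one trace of $P_1$ with one trace of $P_2$. The merged trace passes through all vertices of both, and the other traces are unchanged. So $P_1$ and $P_2$ pass only through vertices from $a$. If $P_2$ has at least two traces, then one of its unchanged traces is a trace of $P$. Since the traces of $P$ have disjoint sets of vertices, $P_1$ avoids the vertices of that trace. Thus:
\begin{quote}
if $P_2$ has at least two traces, then $P_1$ passes through a proper subset of $\{a_0,\ldots,a_n\}$.
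\end{quote}

Every monomial of $m-m_0$ passes through each of the sets $I_0,\ldots,I_n$, by (\ref{type}). Hence $\pr\{m-m_0,S'\}=0$. Applying $\ell_a$, I get
\begin{equation}\label{quad}
\lambda_a=-\tfrac12\,\ell_a\bigl(\pr\{S',S'\}\bigr)\qquad\text{for all }a .
\end{equation}
In $\{S',S'\}$ both monomials have at least two traces. So the right side of (\ref{quad}) involves only the coefficients in $S'$ of monomials which pass through at most $n$ vertices. These monomials have at most $4n+2$ letters, since $P$ has at most $4n$. The number of letters between $n$ given vertices is bounded in terms of $n$. Therefore the number of such monomials, for all tuples together, is at most $C_nM^n$, where $C_n$ does not depend on $M$.

So (\ref{quad}) expresses the $M^{n+1}$ numbers $\lambda_a$ as values of fixed quadratic polynomials over $\mathbb{Q}$ in at most $C_nM^n$ variables. For $M>C_n$ these polynomials satisfy a nonzero algebraic relation $\Phi$. Thus the existence of $S'$ implies $\Phi(\lambda)=0$.
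\end{proof}

From now on I fix such $M$ and a rational tensor $\lambda$ with $\Phi(\lambda)\neq0$.

\section{Finite-dimensional associative model.}\label{sF}

The algebra $(A,m)$ is augmented over $k^I$. Its augmentation ideal $\bar A$ is an $A_\infty$-algebra over $k^I$. It is described by the completed path algebra on all letters except the $c_i$, with the differential
\[
d+\sum_{j\geq1}\theta_j,\qquad\theta_j=\{T_{j,0},\cdot\}.
\]
By (\ref{type}) the derivation $\theta_j$ has tridegree $(\omega,e,L)=(0,0,1)+j\kappa$, where
\[
\kappa=(2n,\,2n-2,\,2n-1).
\]
I first show that this differential is determined, up to isomorphism, by $\theta_1$. Then I realize the same $\theta_1$ by a nilpotent $A_\infty$-algebra.

\subsection{Rigidity.}
Let $\mathcal{P}$ be the span of the paths in the letters $x_p$ and $u$ which contain an edge letter. Let $\mathcal{D}$ be the Lie algebra of $k^I$-linear derivations which annihilate the $x_p$ and send the other generators to $\mathcal{P}$. It has the differential $[d,\cdot]$. Denote by $\mathcal{D}_j$ its component of tridegree $(0,0,1)+j\kappa$, so that $\theta_j\in\mathcal{D}_j$.

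\begin{lemma}\label{rigid}
For $j\geq2$ every cocycle in $\mathcal{D}_j$ is a coboundary. A cocycle in $\mathcal{D}_1$ is a coboundary if its values on the edge letters are $d$-exact.
\end{lemma}

\begin{proof}
Let $\mathcal{D}'\subset\mathcal{D}$ be the subcomplex of derivations vanishing on the edge letters. The quotient $\mathcal{D}/\mathcal{D}'$ is the complex of the values $\theta(u)$, with the differential $d$. For $\theta\in\mathcal{D}_j$ these are paths with
\[
r=(2n-2)j+2\ \text{ corners},\qquad\omega=2nj,\qquad L=(2n-1)j+1 .
\]
The inequality of lemma \ref{corner}(a) becomes $j-1\leq4(j-1)/N$. It fails for $j\geq2$. It remains to show that $\mathcal{D}'$ has no cohomology in the tridegree of $\mathcal{D}_j$, for any $j\geq1$.

An element of $\mathcal{D}'$ is a collection of closed paths $f_{i,p}=\theta(x_{i,p}^*)$ and $f_i=\theta(c_i^*)$. By the formula for $dc_i^*$, the complex $\mathcal{D}'$ is the cone of the map
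\[
(f_{i,p})\longmapsto\sum_p\pm[x_{i,p},f_{i,p}]
\]
into the complex of the $f_i$. This map is injective, as one sees from the terms with the longest initial corner. In its cokernel the first and the last corners of a path are joined into one. So $\mathcal{D}'$ is quasi-isomorphic to a sum of tensor products of corners. The relevant part has the same $r$ and $\omega$ as above, and $L=(2n-1)j$.

Now lemma \ref{corner}(a) requires $j-2\leq4(j-1)/N$, which fails for $j\geq3$. For $j\leq2$ we have $\omega<N$ and $L\neq\omega$, so lemma \ref{corner}(b) applies.
\end{proof}

\subsection{A triangular differential.}
The derivation $\theta_1=\{V,\cdot\}$ has the form
\[
\theta_1(u)=\xi\,Y_u\,\xi,\qquad\theta_1(x_{i,1}^*)=Y_i,
\]
and vanishes on the other generators. Here each $\xi$ is taken at the appropriate vertex. The elements $Y_u$ and $Y_i$ are combinations of alternating words $u_1\xi u_2\xi\cdots\xi u_r$, with $r=2n-1$ and $r=2n$ respectively. Since $[d,\theta_1]=0$ and $\theta_1(c_i^*)=0$, we have
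\begin{equation}\label{mu}
\theta_1(\mu_i)=0 .
\end{equation}

For each edge letter $u$ introduce two arrows $\eta_u$, $w_u$ parallel to it, of tridegrees $(-2,1,-1)$ and $(-2,1,-2)$. Introduce also a central variable $t$ of tridegree $-\kappa$ and of degree zero. I define, in four steps, a differential $\partial$ of tridegree $(0,0,1)$ on the path algebra over $k[t]$ generated by
\begin{equation}\label{order}
x_1,\ldots,x_{N-1};\qquad\eta_u;\qquad u;\qquad w_u;\qquad x_{N-1}^*,\ldots,x_1^*;\qquad c^*.
\end{equation}
The degrees of $\eta_u$ and $w_u$ are chosen so that $\partial$ has degree one. All choices below are homogeneous. Let $\mathcal{J}$ be the ideal generated by the $\xi_i^2$ and the $x_{i,p}$, $p\geq2$.

\emph{Step 1.} Put
\[
\partial x_p=dx_p,\qquad\partial\eta_u=0,\qquad\partial u=\xi\,\eta_u\,\xi .
\]
Consider the paths in the letters $x_p,\eta_u,u$ of bidegree $(\omega,e)$ with $\omega+2e<N$. Those which lie in $\mathcal{J}$ span an acyclic complex. Indeed, filter by the number of letters $u$. The remaining differential acts on the corners, now understood as the strings between any letters other than the $x_p$. Their total weight is at most $\omega+2e$. By lemma \ref{corner}, the projection to the quotient by $\mathcal{J}$ is then a quasi-isomorphism.

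Since $n\geq2$, every edge letter in $Y_u$ or $Y_i$ is adjacent to a letter $\xi$. So $\partial Y_u$ and $\partial Y_i$ lie in $\mathcal{J}$. They have $\omega+2e<6n$. Hence there are $\partial$-closed polynomials $\tilde Y_u$, $\tilde Y_i$ in the letters $x_p,\eta_u,u$ which are congruent to $Y_u$, $Y_i$ modulo $\mathcal{J}$.

\emph{Step 2.} Put
\[
\partial w_u=\eta_u-t\tilde Y_u .
\]
For a suitable sign, the element $\hat u=u\pm\xi w_u\xi$ satisfies $\partial\hat u=t\,\xi\tilde Y_u\xi$.

\emph{Step 3.} Put
\[
\partial x_{i,1}^*=dx_{i,1}^*+t\tilde Y_i,\qquad\partial x^*_{i,p}=dx^*_{i,p}\quad(p\geq2).
\]
The letter $x_1^*$ occurs in no $dx_p^*$, so $\partial^2=0$ on these generators.

\emph{Step 4.} Let $\hat\mu_i$ be obtained from $\mu_i$ by replacing every $u$ with $\hat u$. The cocycle $\partial\hat\mu_i$ is $t$ times a combination of paths without the letters $x_p^*$ and with at most one letter $w$. Modulo $\mathcal{J}$ it equals $t\theta_1(\mu_i)$, because each term with a letter $w$ contains $\xi^2$. So by (\ref{mu}) it lies in $\mathcal{J}$.

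Consider the span of the monomials $t^j\gamma$ of bidegree $(\omega,e)=(0,2)$ such that $\gamma\in\mathcal{J}$ is a path in the letters $x_p,\eta_u,u,w_u$ and
\[
j\geq1,\qquad j+\#\{\text{letters }w\text{ in }\gamma\}\leq2 .
\]
It is a subcomplex containing $\partial\hat\mu_i$. The corners of such $\gamma$ have total weight at most $4n+2(4n-2)<N$. Filtering first by the number of letters $w$ and then by the number of letters $u$, one sees as in step 1 that this subcomplex is acyclic. So $\partial\hat\mu_i=\partial\nu_i$ for an element $\nu_i$ of it. Put
\[
\partial c_i^*=\hat\mu_i-\nu_i .
\]

Now set $t=1$. The resulting dg path algebra has finitely many generators. It describes a finite-dimensional $A_\infty$-algebra $\bar A'$ over $k^I$. The differential of each generator is a polynomial in the generators which precede it in (\ref{order}).

\begin{theorem}\label{model}
The $A_\infty$-algebra $(A,m)$ is quasi-isomorphic to a finite-dimensional unital dg algebra $\mathcal{A}$ over $\mathbb{Q}$.
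\end{theorem}

\begin{proof}
I first show that $\bar A'$ is quasi-isomorphic to $\bar A$. Complete the path algebra and divide it by the closed ideal generated by the $w_u$ and $\partial w_u$. The equations $\eta_u=t\tilde Y_u$ determine the $\eta_u$ recursively as power series in the letters $x_p$ and $u$. So the quotient is the completed path algebra on $x_p,u,x_p^*,c^*$. The linear part of $\partial$ sends $w_u$ to $\eta_u$ and annihilates the other generators. Hence the quotient describes a minimal model of $\bar A'$.

By homogeneity its differential is $d+\sum_{j\geq1}\theta_j'$ with $\theta_j'\in\mathcal{D}_j$, where $j$ is the power of $t$. We have
\[
(\theta_1'-\theta_1)(u)=\xi\bigl(\tilde Y_u|_{\eta=0}-Y_u\bigr)\xi .
\]
The element in brackets is $d$-closed, lies in $\mathcal{J}$ and has weight less than $N$. So it is $d$-exact. By lemma \ref{rigid}, the cocycle $\theta'_1-\theta_1$ is the coboundary of some $\chi_1\in\mathcal{D}$ of tridegree $\kappa$. Conjugation by $\exp(\pm\chi_1)$ makes $\theta_1'=\theta_1$.

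Suppose that the two differentials agree in orders less than $j$. Then $\theta_j'-\theta_j$ is a cocycle in $\mathcal{D}_j$. By lemma \ref{rigid} it is removed by conjugation with $\exp\chi_j$, where $\chi_j$ has tridegree $j\kappa$. The derivation $\chi_j$ raises the number of edge letters by at least $(2n-2)j$, so the product of these automorphisms converges. Thus the minimal model of $\bar A'$ is isomorphic to $\bar A$.

Next, assign positive integer heights to the generators (\ref{order}), in that order, so that every monomial in $\partial y$ has total height less than the height of $y$. Dually, every operation of $\bar A'$ strictly raises the total height. Let $U$ be the cobar construction of the bar construction of $\bar A'$ over $k^I$. Its differential does not decrease the height. Let $h$ be the maximal height in $\bar A'$. The elements of height greater than $h$ span a dg ideal $U_{>h}$, and $U/U_{>h}$ is finite-dimensional.

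The canonical $A_\infty$-morphism $\bar A'\to U/U_{>h}$ respects the finite filtrations by height. On the associated graded it is the part of height at most $h$ of the bar-cobar quasi-isomorphism for an algebra with zero operations. So it is a quasi-isomorphism. Put $\mathcal{A}=k^I\oplus U/U_{>h}$, with $k=\mathbb{Q}$.
\end{proof}

\section{Change of the scalar product and the main theorem.}\label{sS}

\subsection{Uniqueness of the cyclic model.}
The differential $Q$ preserves the multigrading $(\omega_0,\ldots,\omega_n,e)$ modulo the primitive vector $v=(n,1,\ldots,1,2n-2)$. I call the resulting grading, with values in the lattice $\mathbb{Z}^{n+2}/\mathbb{Z}v$, the \emph{charge}.

\begin{lemma}\label{charge}
The complex $(C,Q)$ has no cohomology of degree $-2$ and charge zero.
\end{lemma}

\begin{proof}
By lemma \ref{paths} it suffices to consider closed paths. Take one of multidegree $jv$. Since $e\geq0$, we have $j\geq0$. For $j=0$ it consists of letters $c$ and has positive degree. For $j\geq1$ it passes through all sets $I_0,\ldots,I_n$, so it has at least $2n$ edge letters, and $j\geq2$. In degree $-2$, formula (\ref{deg}) gives
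\[
\omega-e=2j,\qquad L-e=j-2 .
\]

Filter by the number of edge letters. In the associated graded, the strings of loops between two edge letters form the bar complex computing $\mathrm{Ext}(k,k)$ over $R_i\oplus R_i^\vee[-3]$. This algebra is generated by $x$ and by the vector $y$ dual to $x^{N-1}$, with the relations $x^N=y^2=0$ and $xy=\pm yx$. The tensor product of the two periodic resolutions shows that its $\mathrm{Ext}$ is $H(\Omega_i)\otimes k[x_{N-1}^*]$ as a graded space.

Consider a class with $q$ factors $x_{N-1}^*$ in total. It has $e-2q$ corners. Its factors from the $H(\Omega_i)$ have total weight $\omega+q(N-1)$ and total length $L+q$. Lemma \ref{corner}(a) gives
\[
j-2+q\leq(4j+2q)/N .
\]
Since $N\geq24$ and $j\geq2$, this forces $j=2$ and $q=0$. But then $e<\omega=4n<N$, contrary to lemma \ref{corner}(b).
\end{proof}

\begin{proposition}\label{unique}
Over $\mathbb{C}$, every cyclic minimal model $(A',m')$ of $\mathcal{A}$ is obtained from $(A,m)$ by a formal symplectomorphism.
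\end{proposition}

\begin{proof}
I use Moser's argument, and the description of scalar products by noncommutative symplectic forms from \cite[\S10]{KS}. The graded space $A$ is symmetric only about $3/2$, so every scalar product on it has degree $3$. Let $\varpi$ be the symplectic form of $A$. Let $\varpi'$ be the pullback of the form of $A'$ under an $A_\infty$-isomorphism. Both are closed, nondegenerate, $Q$-invariant and of degree $-1$. Decompose $\varpi'-\varpi=\sum_\rho\gamma_\rho$ according to the charge. I claim that each $\gamma_\rho$ has a $Q$-invariant primitive $\alpha_\rho$ vanishing at the origin.

For $\rho\neq0$, choose a linear functional on the charges with value $1$ on $\rho$. It defines an Euler vector field commuting with $Q$. Let $\alpha_\rho$ be the contraction of $\gamma_\rho$ with this field.

For $\rho=0$, recall that the complex of closed two-forms is isomorphic to $[\mathcal{O},\mathcal{O}]$, see \cite[\S10]{KS}. The complex $(\mathcal{O},Q)$ is acyclic, since $A$ is unital. So the cohomology of closed two-forms in degree $-1$ is $H^{-2}(C)$. By lemma \ref{charge}, $\gamma_0$ is the Lie derivative along $Q$ of a closed two-form. This form has a primitive $\beta$ vanishing at the origin. Put $\alpha_0=\pm\mathrm{Lie}_Q\beta$.

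Let $\alpha=\sum_\rho\alpha_\rho$. The form $\varpi_\tau=\varpi+\tau(\varpi'-\varpi)$ is nondegenerate for all but finitely many $\tau\in\mathbb{C}$. Choose a path from $0$ to $1$ avoiding these values. The vector fields $Z_\tau$ defined by $\iota_{Z_\tau}\varpi_\tau=-\alpha$ have degree zero, vanish at the origin and commute with $Q$. Their flow along the path exists, since modulo words of any given length it is given by a linear differential equation. It commutes with $Q$ and identifies $\varpi'$ with $\varpi$.
\end{proof}

\subsection{The main theorem.}

\begin{theorem}\label{main}
For every $n\geq2$ there is a finite-dimensional unital $\mathbb{Z}$-graded dg algebra $\mathcal{A}$ over $\mathbb{Q}$ with the following properties.
\begin{enumerate}
\item It has a cyclic minimal model, with scalar product of degree $3$, which extends to a solution of (\ref{BV}) modulo $\hbar^n$.
\item For any field $k$ of characteristic zero, no cyclic minimal model of $\mathcal{A}\otimes k$ extends to a solution of (\ref{BV}) modulo $\hbar^{n+1}$. Already the planar equation has no $n$-loop solution, even a $\mathbb{Z}/2\mathbb{Z}$-graded one.
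\end{enumerate}
\end{theorem}

\begin{proof}
Take $\mathcal{A}$ from theorem \ref{model}. The first claim is theorem \ref{exist}.

Suppose that a cyclic minimal model of $\mathcal{A}\otimes k$ has an $n$-loop planar solution. The model, its $A_\infty$-isomorphism with $(A,m)$ and the solution are defined over a countable field. So I may assume $k=\mathbb{C}$. By proposition \ref{unique} the model differs from $(A,m)$ by a formal symplectomorphism. This is the product of a linear one and of $\exp\{H,\cdot\}$, where $H\in C$ is odd and consists of words of length at least three. The linear factor preserves $\delta$ and the bracket. The second factor extends to the gauge transformation (\ref{gauge}). Hence $m$ has an $n$-loop planar solution, which contradicts theorem \ref{obstr}.
\end{proof}

\begin{corollary}
The dg algebra $\mathcal{A}\otimes k$ is finite-dimensional and proper Calabi-Yau. It is not quasi-isomorphic to any finite-dimensional $\mathbb{Z}$-graded dg algebra with a strictly invariant nondegenerate symmetric scalar product.
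\end{corollary}

\begin{proof}
I may assume that $k$ is algebraically closed. Such a scalar product would have degree $3$, so it would be odd. By \cite[Theorem 1]{B10}, the sum over trivalent ribbon graphs would then solve (\ref{BV}) to all orders on the cohomology. Its leading term, the sum over trees, is a cyclic minimal model.
\end{proof}

\begin{corollary}
For every $n\geq2$ there are a smooth projective scheme $X$ over $\mathbb{Q}$ and a perfect complex $\mathcal{E}$ on it such that $\mathrm{RHom}(\mathcal{E},\mathcal{E})$ has both properties of theorem \ref{main}.
\end{corollary}

\begin{proof}
By \cite{O}, every finite-dimensional dg algebra with separable semisimple part is quasi-isomorphic to such an endomorphism algebra. Over $\mathbb{Q}$ separability is automatic.
\end{proof}

The restriction $n\geq2$ in theorem \ref{main} is necessary. This is close to the vanishing of Efimov's invariant mentioned in the introduction.

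\begin{proposition}
Every cyclic minimal model of a finite-dimensional dg algebra, with scalar product of degree $3$, extends to a solution of (\ref{BV}) modulo $\hbar^2$.
\end{proposition}

\begin{proof}
For a derivation $\theta$ of $\mathcal{O}$, let $\dv\theta$ be the sum of $\pm\tr\alpha\,\tr\beta$ over all letters $y$ and all occurrences $\alpha y\beta$ in $\theta(y)$. On supermatrices of size $(r|r)$ this is the usual divergence. So it is invariant under linear changes of letters, it satisfies
\[
\dv[\theta,\theta']=\theta\dv\theta'\mp\theta'\dv\theta,
\]
and $\dv\{m,\cdot\}=\pm2\Delta m$. It follows that the cohomology class of $\dv Q$ is invariant under $A_\infty$-isomorphisms.

For a dg algebra $\dv Q=0$, since in every term $\alpha$ or $\beta$ is empty. A dg algebra is $A_\infty$-isomorphic to the direct sum of its minimal model and of a contractible complex with zero products \cite{LH}. The second summand does not contribute to the divergence. Setting its letters to zero, I get $\Delta m=-QS_1$ for some $S_1$ with two traces.
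\end{proof}

\begin{remark}
The proof of theorem \ref{obstr} shows that a generic $\lambda$ works, but does not exhibit one. The scheme $X$ above is not claimed to be Calabi-Yau. I do not know whether higher obstructions occur for compactly supported complexes on noncompact Calabi-Yau varieties.
\end{remark}

\end{document}
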